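\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Sharp thresholds for nonlinear point defects]{Sharp thresholds for normalized ground states on periodic metric graphs with nonlinear point defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study normalized ground states on metric graphs with nonlinear $\delta$-interactions at a set $V$ of vertices. For arbitrary $V$, on any $\Z^d$-periodic graph, we determine the critical mass up to constants and the critical power exactly, by counting defects in balls. For periodic $V$ we decide existence for every subcritical power and every mass, thresholds included, except for a single pair of parameters when $V$ has codimension one. We show that at this pair both behaviours occur. On the square grid with defects on $\Z\vec v$, cubic ground states exist at the critical mass if and only if $|\vec v|>1$. For $|\vec v|=1$ we identify the critical mass exactly in terms of a Euclidean constant.
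\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a connected noncompact metric graph, with bounded degrees and edge lengths bounded away from zero, and let $V$ be a nonempty subset of its vertex set $\V_\G$. Given $q\in(2,4)$ and $\mu>0$, we look for \emph{ground states}, that is, minimizers of
\[
E(u):=\frac12\|u'\|^2-\frac1qN(u),\qquad N(u):=\sum_{v\in V}|u(v)|^q,
\]
on $H^1_\mu(\G):=\{u\in H^1(\G):\|u\|^2=\mu\}$, where $\|\cdot\|$ is the $L^2$ norm. They solve $u''=\lambda u$ on the edges, with Kirchhoff conditions outside $V$ and with $\sum_{e\succ v}u_e'(v)=-|u(v)|^{q-2}u(v)$ on $V$. Let $\EE(\mu)$ be the infimum of $E$ on $H^1_\mu(\G)$, and define the critical mass and the critical power by
\[
\mu_q^*:=\inf\{\mu>0:\EE(\mu)<0\},\qquad q^*:=\inf\big(\{q\in(2,4):\mu_q^*>0\}\cup\{4\}\big).
\]

This problem was studied by Boni, Dovetta and Serra \cite{BDS}, whose main results concern the square grid $\Q$. They find $q^*=2,3,4$ when $V$ is respectively finite, $\Z$-periodic or $\Z^2$-periodic. In these cases ground states exist for $\mu>\mu_q^*$ and do not exist for $\mu<\mu_q^*$. They leave open the case $\mu=\mu_q^*$, the value of $q^*$ for other sets $V$, and the extension to general $\Z^d$-periodic graphs with $d\ge2$. Barbera, Boni, Dovetta and Tentarelli \cite{BBDT} added a diffuse nonlinearity and studied the singular limit, again on $\Q$ with the same three types of sets and without deciding the threshold case.

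More is known for diffuse nonlinearities; see \cite{ADST,D,HJ,SV}, and \cite{W2} for lattices. In particular, \cite{ADST} proves existence on $\Q$ at the critical mass for powers between $4$ and $6$. Ji and Sheng \cite{JS} show that, for the power $2+4/d$, ground states on cubic grids already exist slightly below the Euclidean critical mass.

\smallskip
Our aim is to address the three questions left open in \cite{BDS}. The first result needs no assumption on $V$. On the graph it requires only the doubling and Poincar\'e inequalities
\begin{equation}\label{DP}
|B_{2r}(x)|\le C_0|B_r(x)|,\qquad \int_{B_r(x)}\Big|u-\fint_{B_r(x)}u\Big|^2\le C_0r^2\int_{B_{\Lambda r}(x)}|u'|^2
\end{equation}
for some $C_0,\Lambda\ge1$ and all $x,r,u$. These hold if $\G$ is \emph{$\Z^d$-periodic}, meaning that $\Z^d$ acts freely on $\G$ by isometric automorphisms $x\mapsto x+z$ with compact quotient.

\begin{theorem}\label{T1}
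Assume \eqref{DP}, let $q\in(2,4)$ and set
\[
M_q:=\sup_{x\in\G,\ r>0}\frac{r^2\,\#(V\cap B_r(x))}{|B_r(x)|^{q/2}}\in(0,+\infty].
\]
There is $C=C(q,C_0,\Lambda)$ such that $C^{-1}M_q^{-2/(q-2)}\le\mu_q^*\le CM_q^{-2/(q-2)}$. In particular, if $\G$ is $\Z^d$-periodic, then
\begin{equation}\label{growth}
\mu_q^*>0\quad\Longleftrightarrow\quad\sup_{x\in\G,\ r\ge1}r^{2-qd/2}\,\#(V\cap B_r(x))<\infty,
\end{equation}
and
\[
q^*=\min\Big\{4,\max\Big\{2,\frac{2(2+\dim V)}d\Big\}\Big\},
\]
where $\dim V:=\inf\{\alpha:\sup_{x,\,r\ge1}r^{-\alpha}\#(V\cap B_r(x))<\infty\}$.
\end{theorem}

On $\Q$ this reads $q^*=2+\dim V$. For example, let $\alpha\in(0,1)$, $\beta\in\{0,1\}$ and
\begin{equation}\label{example}
V=\big\{(\lfloor n^{1/\alpha}\log^{-\beta}(n+2)\rfloor,0):n\in\mathbb N\big\}.
\end{equation}
The largest number of defects in a ball of large radius $r$ is of order $r^\alpha\log^{\alpha\beta}r$. Hence $q^*=2+\alpha$, and $\mu^*_{q^*}$ is positive for $\beta=0$ and zero for $\beta=1$. This answers the question in \cite[Remark 3.8]{BDS}, whether $\mu^*_{q^*}$ can vanish when $q^*\in(2,4)$. Theorem \ref{T1} is a graph counterpart of Maz'ya's multiplicative inequalities for measures \cite[Section 1.4]{M}. Its proof uses his truncation method and the chaining of balls in \cite{HK}.

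Existence requires some condition on $V$, by \cite[Theorem 1.9]{BDS}.

\begin{definition}
Let $\G$ be $\Z^d$-periodic. We call $V$ \emph{dominant} if every pointwise limit of translates $V-z_n$ is contained in a translate of $V$. We call $V$ \emph{periodic of rank $k$} if it is a finite union of orbits of a subgroup $\Gamma\subseteq\Z^d$ of rank $k$.
\end{definition}

Finite sets have rank $0$. A nonempty limit of translates of a periodic set is itself a translate, so periodic sets are dominant. The sets \eqref{example} are dominant too, since their gaps diverge.

\begin{theorem}\label{T2}
Let $\G$ be $\Z^d$-periodic, $V$ dominant and $q\in(2,4)$. Ground states exist if $\mu>\mu_q^*$ and do not exist if $\mu<\mu_q^*$. If $q>q^*$, then $\mu_q^*>0$ and ground states exist also for $\mu=\mu_q^*$.
\end{theorem}

If $V$ is periodic of rank $k$, then $\dim V=k$. Therefore $q^*\in(2,4)$ exactly when $k=d\ge3$ or $k=d-1\ge1$. In these cases the homogenized problem on $\R^d$ has a critical mass $\bar\mu$, defined in \eqref{Kbar}.

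\begin{theorem}\label{T3}
Let $\G$ be $\Z^d$-periodic, let $V$ be periodic of rank $k$, and let $q=q^*=2(k+2)/d\in(2,4)$. Then $0<\mu_q^*\le\bar\mu$, and ground states of mass $\mu_q^*$ exist if $\mu_q^*<\bar\mu$. This strict inequality always holds when $k=d$.
\end{theorem}

Thus, for all periodic sets on all periodic graphs, \emph{ground states exist if and only if $\mu\ge\mu_q^*$}, with the only possible exception of $k=d-1$, $q=2+2/d$, $\mu=\mu_q^*$. The last theorem shows that this exception does occur, in the simplest example.

Consider $\Q\subset\R^2$, with vertices $\Z^2$. Let $V=\{v_1,\dots,v_n\}+\Z\vec v$, with $\vec v\in\Z^2\setminus\{0\}$ and the $v_j$ in distinct orbits. Set $\rho:=n/|\vec v|$ and
\[
C_T:=\sup_{U\in H^1(\R^2)\setminus\{0\}}\frac{\int_\R|U(x,0)|^3dx}{\|\nabla U\|^2\|U\|}.
\]
Then $q^*=3$ and $\bar\mu=9/(2\rho^2C_T^2)$. Let $G_\omega$ be the Green function of the Kirchhoff operator $-d^2/dx^2+\omega^2$ on $\Q$. We will see that the following limit exists:
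\[
\gamma(V):=\lim_{\omega\to0^+}\Big(\frac1n\sum_{j=1}^n\sum_{w\in V}G_\omega(v_j,w)-\frac{\rho}{2\sqrt2\,\omega}\Big).
\]

\begin{theorem}\label{T4}
Let $\G=\Q$, $q=3$ and let $V$ be as above.
\begin{itemize}
\item[(i)] If $n=1$ and $|\vec v|>1$, or if $\gamma(V)>0$, then $\mu_3^*<\bar\mu$ and ground states of mass $\mu_3^*$ exist.
\item[(ii)] If $|\vec v|=1$, so that $V$ consists of the vertices of $n$ parallel lines of $\Q$, then $\mu_3^*=9/(2n^2C_T^2)$ and ground states of mass $\mu_3^*$ do not exist.
\end{itemize}
\end{theorem}

Part (ii) is the most delicate result of the paper. It amounts to the strict inequality, with optimal constant,
\begin{equation}\label{sharp}
\sum_{l\in\Z}|u(l,0)|^3<\frac{C_T}{\sqrt2}\|u'\|^2\|u\|\qquad\forall\,u\in H^1(\Q)\setminus\{0\}.
\end{equation}
So here the grid does not lower the Euclidean threshold, in contrast with \cite{JS} and with the case $k=d$. The horizontal line and the diagonal both have $\gamma=0$, and they behave in opposite ways. For general sets of rank $d-1$ we do not have a necessary and sufficient condition at the single exceptional pair $(q^*,\mu^*_{q^*})$.

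\smallskip
Section \ref{S2} contains the preliminaries. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, and the two parts of Theorem \ref{T4} in Sections \ref{S6} and \ref{S7}.

\subsection*{Notation} The symbol $\fint$ denotes a mean value and $C$ a positive constant that may change from line to line. For a sequence $f$ on $\Z^d$ we write $\hat f(\xi)=\sum_zf_ze^{-i\xi\cdot z}$, and we use the same normalization on $\R^d$. Numbered references to \cite{BDS} are to the arXiv version.

\section{Preliminaries}\label{S2}

\subsection{A Gagliardo--Nirenberg quotient}
For $u\in H^1(\G)\setminus\{0\}$ set
\[
Q(u):=\frac{N(u)}{\|u'\|^2\|u\|^{q-2}},\qquad K=K_q:=\sup Q,\qquad K^0:=\lim_{t\to0^+}\ \sup_{\|u'\|\le t\|u\|}Q(u).
\]
On $H^1_\mu(\G)$ we have $E(u)=\frac12\|u'\|^2\big(1-\frac2q\mu^{(q-2)/2}Q(u)\big)$. Moreover $\EE\le0$ under \eqref{DP}, as one sees by testing with cut-off functions of large balls. As in \cite{ADST,W2}, it follows that
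\begin{equation}\label{muK}
\mu_q^*=\Big(\frac q{2K}\Big)^{2/(q-2)}.
\end{equation}
It also follows that $\EE(\mu)<0$ for $\mu>\mu_q^*$, that no ground state exists for $\mu<\mu_q^*$, and that \emph{ground states of mass $\mu_q^*>0$ exist if and only if $K$ is attained}.

The elementary estimates
\begin{equation}\label{elem}
\|u\|_\infty^2\le2\|u\|\|u'\|,\qquad\sum_{v\in\V_\G}u(v)^2\le C\big(\|u\|^2+\|u\|\|u'\|\big)
\end{equation}
give $N(u)\le Ct^{(q-2)/2}(1+t)$ when $\|u\|=1$ and $\|u'\|=t$. Since $q<4$, $E$ is coercive on $H^1_\mu(\G)$, and $Q(u)\to0$ uniformly as $\|u'\|/\|u\|\to\infty$.

\subsection{Periodic graphs}
Let $\G$ be $\Z^d$-periodic. Fix a vertex $o$ and a cell $\K$ made of one edge from each orbit. Put $m:=|\K|$ and $u_z:=u(o+z)$. For every bounded set $\K'\subset\G$, integration along paths gives
\begin{equation}\label{osc}
\sum_{z\in\Z^d}\ \sup_{\K'+z}|u-u_z|^2\le C\|u'\|^2.
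\end{equation}
The measure $|B_r(x)|$ is comparable to $r$ for $r\le1$ and to $r^d$ for $r\ge1$. The Poincar\'e inequality in \eqref{DP} is immediate for $r\le1$. For $r\ge1$ it follows from the local form of \eqref{osc} and the Poincar\'e inequality on cubes of $\Z^d$.

Let $\Phi:\G\to\R^d$ be the harmonic realization of $\G$ (see \cite{KS}). It is a minimizer of $\int_\K|\Phi'|^2$ among the maps with $\Phi(x+z)=\Phi(x)+z$ and $\Phi(o)=0$. Thus $\Phi$ is affine on the edges and satisfies the Kirchhoff conditions. The matrix $A:=\int_\K\Phi'\otimes\Phi'$ is positive definite.

Let $V$ consist of $n$ orbits of $\Gamma$. Let $\Pi\subseteq\R^d$ be the span of $\Gamma$, and let $\rho$ be $n$ divided by the covolume of $\Gamma$ in $\Pi$. For $q=2(k+2)/d\in(2,4)$ define
\begin{equation}\label{Kbar}
\bar K:=\sup_{U\in H^1(\R^d)\setminus\{0\}}\frac{\rho\int_\Pi|U|^q}{\big(\int A\nabla U\cdot\nabla U\big)\big(m\int U^2\big)^{(q-2)/2}},\qquad\bar\mu:=\Big(\frac q{2\bar K}\Big)^{2/(q-2)}.
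\end{equation}
The Euclidean Gagliardo--Nirenberg and trace inequalities give $\bar K<\infty$. On $\Q$ we have $A=I$ and $m=2$, so $\bar K=\rho C_T/\sqrt2$ when $k=1$.

\section{Arbitrary sets of defects: proof of Theorem \ref{T1}}\label{S3}

By \eqref{muK}, we have to show that $K$ is comparable to $M_q$. Testing with $u=\min\{1,(2-\operatorname{dist}(x,\cdot)/r)_+\}$ gives $\#(V\cap B_r(x))\le Kr^{-2}|B_{2r}(x)|^{q/2}$. Hence $M_q\le CK$.

Conversely, let $u\in H^1(\G)\setminus\{0\}$ and $t>0$. Set
\[
w:=\min\{1,(|u|/t-1)_+\},\qquad F_t:=V\cap\{|u|\ge2t\},\qquad\nu:=t^{-2}\|u\|^2.
\]
Then $F_t$ is finite, $w=1$ on $F_t$, and $|\{w>0\}|\le\nu$. Given $v\in F_t$, choose radii $r_i$, $i\ge0$, so that $B^i:=B_{r_i}(v)$ has measure $2^{1-i}\nu$. The mean of $w$ on $B^0$ is at most $1/2$, and its mean on $B^i$ tends to $1$. Telescoping and using \eqref{DP},
\[
\frac12\le C\sum_{i\ge0}\Big(\frac{r_i^2}{|B^i|}\int_{\Lambda B^i}|w'|^2\Big)^{1/2}.
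\]
Since $\sum_i(|B^i|/\nu)^{(q-2)/4}\le C$, there is an index $i$ with
\[
r_i^{-2}|B^i|^{q/2}\le C\nu^{(q-2)/2}\int_{\Lambda B^i}|w'|^2.
\]
By doubling and the definition of $M_q$, the ball $B(v):=\Lambda B^i$ then satisfies
\[
\#(V\cap3B(v))\le CM_q\nu^{(q-2)/2}\int_{B(v)}|w'|^2.
\]
By Vitali's lemma, there is a disjoint subfamily of the balls $B(v)$ whose triples cover $F_t$. Summing over it,
\[
\#F_t\le CM_q\,t^{-q}\|u\|^{q-2}\int_{\{t<|u|<2t\}}|u'|^2.
\]
Therefore $N(u)\le\sum_{j\in\Z}2^{(j+2)q}\,\#F_{2^j}\le CM_q\|u\|^{q-2}\|u'\|^2$, that is, $K\le CM_q$.

On a periodic graph the radii $r\le1$ give a finite contribution to $M_q$, because $q<4$. This proves \eqref{growth} and the formula for $q^*$. \qed

\begin{remark}\rm
For finite $V\subset\Q$, the proof of $\mu_q^*>0$ in \cite{BDS} uses the spherical means of \cite[Lemma 5.6]{BDS}. These means are in general discontinuous at integer radii, since vertices on the axes have one inward edge and the others have two. For the same reason, the Kirchhoff conditions force the derivative of a radial solution to vanish at radii $2$ and $3$. This is incompatible with $u''=\lambda u>0$, so the radial symmetry in \cite[Proposition 1.4]{BDS} cannot hold. Theorem \ref{T1} proves $\mu_q^*>0$ independently.
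\end{remark}

\section{Compactness: proof of Theorem \ref{T2}}\label{S4}

In this section $\G$ is $\Z^d$-periodic and $V$ is dominant.

\begin{lemma}\label{split}
Let $(u_n)$ be bounded in $H^1(\G)$, with $\liminf N(u_n)>0$. Along a subsequence, there are $u\ne0$ and $r_n$ in $H^1(\G)$ such that
\begin{gather*}
\|u_n\|^2=\|u\|^2+\|r_n\|^2+o(1),\qquad\|u_n'\|^2=\|u'\|^2+\|r_n'\|^2+o(1),\\
N(u_n)\le N(u)+N(r_n)+o(1).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{elem}, $N(u_n)\le C\sup_V|u_n|^{q-2}$. So there are $z_n\in\Z^d$ such that, along a subsequence, $\tilde u_n:=u_n(\cdot+z_n)$ converges weakly and pointwise to some $\tilde u\ne0$. We may also assume that $V-z_n\to V'$, and then $V'\subseteq V-z$ for some $z$. The Brezis--Lieb lemma \cite{BL} gives $|\tilde u_n|^q-|\tilde u|^q-|\tilde u_n-\tilde u|^q\to0$ in $\ell^1(\V_\G)$. Hence
\[
N(u_n)=\sum_{V'}|\tilde u|^q+\sum_{V-z_n}|\tilde u_n-\tilde u|^q+o(1).
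\]
Take $u:=\tilde u(\cdot-z)$ and $r_n:=(\tilde u_n-\tilde u)(\cdot-z_n)$.
\end{proof}

\begin{lemma}\label{att}
If $K^0<K$, then $K$ is finite and attained.
\end{lemma}

\begin{proof}
Take a maximizing sequence with $\|u_n\|=1$. By the assumption and Section \ref{S2}, we may suppose that $\|u_n'\|\to t\in(0,\infty)$. In particular $K<\infty$. Lemma \ref{split} yields $u\neq0$ with $\|u\|\le1$ and
\[
Kt^2\le N(u)+K(t^2-\|u'\|^2).
\]
Thus $N(u)\ge K\|u'\|^2\ge K\|u'\|^2\|u\|^{q-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Nonexistence for $\mu<\mu_q^*$ was noted in Section \ref{S2}. Let $\mu>\mu_q^*$, so that $\EE(\mu)<0$. If $0<\|w\|^2<\mu$, then
\begin{equation}\label{subadd}
E(w)>\frac{\|w\|^2}\mu\,\EE(\mu).
\end{equation}
This is obvious when $N(w)=0$, and otherwise follows by rescaling $w$ to mass $\mu$. Apply Lemma \ref{split} to a minimizing sequence, and \eqref{subadd} to $r_n$. This gives $E(u)\le\mu^{-1}\|u\|^2\EE(\mu)$. By \eqref{subadd} again, $\|u\|^2=\mu$, and $u$ is a ground state.

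If $q>q^*$, there is $p\in(2,q)$ with $K_p<\infty$. By \eqref{elem},
\[
Q(u)\le K_p\big(\|u\|_\infty/\|u\|\big)^{q-p}\le K_p\big(2\|u'\|/\|u\|\big)^{(q-p)/2}.
\]
So $K^0=0$, and Lemma \ref{att} applies.
\end{proof}

\section{Periodic sets at the critical power: proof of Theorem \ref{T3}}\label{S5}

\begin{lemma}\label{hom}
Under the assumptions of Theorem \ref{T3}, $K^0=\bar K$.
\end{lemma}

\begin{proof}
For $U\in C_c^\infty(\R^d)$ let $u_\eps:=U(\eps\Phi)$. As $\eps\to0$, Riemann sums give
\begin{equation}\label{riem}
\eps^d\|u_\eps\|^2\to m\int U^2,\qquad\eps^{d-2}\|u_\eps'\|^2\to\int A\nabla U\cdot\nabla U,\qquad\eps^kN(u_\eps)\to\rho\int_\Pi|U|^q.
\end{equation}
Since $k=qd/2-2$, we obtain $K^0\ge\bar K$.

For the converse, let $u\in H^1(\G)$ have compact support, which suffices by density. Set $w_\xi(x):=\sum_zu(x+z)e^{-i\xi\cdot z}$, so that
\[
\|u'\|^2=\fint_{[-\pi,\pi]^d}\|w_\xi'\|_{L^2(\K)}^2\,d\xi.
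\]
The function $p:=w_\xi e^{-i\xi\cdot\Phi}$ is periodic, and $p(o)=\hat u(\xi)$ is the Fourier transform of $(u_z)$. We have $e^{-i\xi\cdot\Phi}w_\xi'=p'+i(\xi\cdot\Phi')p$, and $\int_\K p'\,\xi\cdot\Phi'=0$ because $\Phi$ is harmonic. Hence
\[
\Big|\int_\K p\,(\xi\cdot\Phi')^2\Big|\le\|w_\xi'\|_{L^2(\K)}(A\xi\cdot\xi)^{1/2}.
\]
Also $\sup|p-p(o)|\le C\|p'\|_{L^2(\K)}\le C(\|w_\xi'\|_{L^2(\K)}+|\xi|\sup|p|)$. For small $|\xi|$ these two estimates imply
\[
(A\xi\cdot\xi)\,|\hat u(\xi)|^2\le(1+C|\xi|)\|w_\xi'\|_{L^2(\K)}^2.
\]
Fix a small $\eta>0$, and let $U$ be the function on $\R^d$ with Fourier transform $\hat u\,1_{\{|\xi|\le\eta\}}$. The last inequality and \eqref{osc} give
\begin{gather*}
\int A\nabla U\cdot\nabla U\le(1+C\eta)\|u'\|^2,\qquad\sqrt m\,\|U\|\le\|u\|+C\|u'\|,\\
\sum_z|u_z-U(z)|^2\le C\eta^{-2}\|u'\|^2.
\end{gather*}
All higher derivatives of $U$ are bounded in $L^2$ by $\|\nabla U\|$. By the Sobolev embedding, $\sum_z\sup_{|y-z|\le R}|U(y)-U(z)|^2\le C_R\|u'\|^2$ for every $R$. Using $\ell^2\subset\ell^q$ and \eqref{osc} once more,
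\[
N(u)^{1/q}\le\Big(n\sum_{z\in\Gamma}|u_z|^q\Big)^{1/q}+C\|u'\|\le\Big(\rho\int_\Pi|U|^q\Big)^{1/q}+C_\eta\|u'\|.
\]
Divide by $(\|u'\|^2\|u\|^{q-2})^{1/q}$ and let $\|u'\|/\|u\|\to0$. This gives $K^0\le(1+C\eta)\bar K$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{growth} and Lemmas \ref{att} and \ref{hom}, we have $\bar K\le K<\infty$, and $K$ is attained if $K>\bar K$. It remains to prove $K>\bar K$ when $k=d$.

In this case $\bar K$ is attained by a function $U$ which, after a linear change of variables, is the positive radial solution of $-\Delta U+U=U^{q-1}$ \cite{W1}. It decays exponentially, and $|\partial^\alpha U|\le C_\alpha U$ by the Harnack inequality and interior estimates. So $U^2$, $U^q$ and $\partial_iU\partial_jU$ are Schwartz functions. By Poisson summation the errors in \eqref{riem} are $O(\eps^3)$, and $Q(u_\eps)=\bar K(1+O(\eps^3))$.

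For small $\ell>0$ let
\[
h:=\ell^2\eps^2\sum_{v\in V}u_\eps(v)\big(1-\operatorname{dist}(v,\cdot)/\ell\big)_+.
\]
Then $N(u_\eps+h)=(1+\ell^2\eps^2)^qN(u_\eps)$. The function $u_\eps$ satisfies the Kirchhoff conditions, so $\int u_\eps'h'=-\int u_\eps''h$. Within distance $\ell$ of $v$ we have $u_\eps+\eps^{-2}|u_\eps''|\le Cu_\eps(v)$. Moreover $\sum_Vu_\eps^2\le C\eps^{-d}$. Consequently, with $C$ independent of $\ell$ and $\eps$,
\[
2\int u_\eps h+\|h\|^2\le C\ell^3\eps^{2-d},\qquad2\int u_\eps'h'+\|h'\|^2\le C\ell^3\eps^{4-d}.
\]
By \eqref{riem}, $Q(u_\eps+h)\ge\bar K(1+q\ell^2\eps^2-C\ell^3\eps^2-C\eps^3)$. This exceeds $\bar K$ if we choose first $\ell$ and then $\eps$ small.
\end{proof}

\section{The grid $\Q$ with $V$ of rank one: proof of Theorem \ref{T4}(i)}\label{S6}

From now on $\G=\Q$ and $q=3$. The inequality between arithmetic and geometric means gives
\begin{equation}\label{action}
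\min_{\omega>0}\frac{\|u'\|^2+\omega^2\|u\|^2}{\omega^{2/3}N(u)^{2/3}}=3\,(2Q(u))^{-2/3},
\end{equation}
and the minimum is attained only when $\|u'\|^2=2\omega^2\|u\|^2$. For given values at the vertices, the least value of $\|u'\|^2+\omega^2\|u\|^2$ is found edge by edge. It equals
\begin{equation}\label{lattice}
\frac\omega{\sinh\omega}\Big(4\cosh\omega\sum_vu(v)^2-2\sum_{\text{edges }vw}u(v)u(w)\Big)=\fint_{\mathbb T^2}L_\omega|\hat u|^2,
\end{equation}
where $L_\omega(\zeta):=\frac\omega{\sinh\omega}(4\cosh\omega-2\cos\zeta_1-2\cos\zeta_2)$.

Let $T_\xi:=\{\zeta\in\mathbb T^2:\zeta\cdot\vec v\equiv\xi \bmod 2\pi\}$ and $\Sigma(\zeta):=\frac1n\sum_je^{i\zeta\cdot v_j}$. The sequence $f_l:=\frac1n\sum_ju(v_j+l\vec v)$ has transform $\hat f(\xi)=\fint_{T_\xi}\Sigma\hat u$. By the Cauchy--Schwarz inequality on each $T_\xi$, the least value of \eqref{lattice} for given $f$ is
\begin{equation}\label{D}
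\fint_{-\pi}^\pi D_\omega|\hat f|^2,\qquad\text{where}\quad\frac1{D_\omega(\xi)}:=\fint_{T_\xi}\frac{|\Sigma|^2}{L_\omega}.
\end{equation}
Note that $n/D_\omega(0)=\frac1n\sum_j\sum_{w\in V}G_\omega(v_j,w)$. Put $\eps:=\sqrt2|\vec v|\omega$.

\begin{lemma}\label{gamma}
The limit $\gamma(V)$ exists, and
\[
\frac1{D_\omega(\xi)}-\frac1{2\sqrt{\eps^2+\xi^2}}\to\frac{\gamma(V)}n\qquad\text{as }(\omega,\xi)\to(0,0).
\]
If $n=1$, then $\gamma(V)>0$ when $|\vec v|>\sqrt2$, and $\gamma(V)=0$ otherwise.
\end{lemma}

\begin{proof}
Write $\vec v=j(a,b)$, with $j\ge1$ and $a,b$ coprime. The set $T_\xi$ consists of the $j$ circles
\[
\zeta=(\xi+2\pi i)\,\vec v/|\vec v|^2+s(-b,a),\qquad|s|\le\pi,\quad0\le i<j,
\]
each carrying the measure $ds/(2\pi j)$. The circles with $i\ne0$ stay away from the origin. Their contributions have finite limits, which are positive if $n=1$. For $i=0$ we have
\[
\frac1{2\pi j}\int_\R\frac{ds}{2\omega^2+|\zeta|^2}=\frac1{2\sqrt{\eps^2+\xi^2}}.
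\]
The difference $|\Sigma|^2/L_\omega-1/(2\omega^2+|\zeta|^2)$ is bounded for $|s|\le\pi$, because $|\Sigma|^2=1+O(|\zeta|^2)$ and $L_\omega=(2\omega^2+|\zeta|^2)(1+O(\omega^2+|\zeta|^2))$. Dominated convergence proves the first claim.

Now let $n=1$. Since $\int_{|s|>\pi}s^{-2}ds=\int_{-\pi}^\pi\big(\frac1{4\sin^2(s/2)}-\frac1{s^2}\big)ds$, the circle $i=0$ contributes to $\gamma(V)$ the amount
\[
\frac1{8\pi j}\int_{-\pi}^\pi\Big(\frac1{\sin^2(as/2)+\sin^2(bs/2)}-\frac1{(a^2+b^2)\sin^2(s/2)}\Big)ds.
\]
As $|\sin(as/2)|\le|a||\sin(s/2)|$, this is nonnegative, and it vanishes exactly when $|a|,|b|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
We claim that there is $c_0>0$ such that, for small $\eps$,
\begin{equation}\label{gain}
D_\omega(\eps\xi)\le2\eps\sqrt{1+\xi^2}\,\Big(1-c_0\eps^2\frac{\xi^2}{1+\xi^2}\Big)\qquad\text{for }|\xi|\le\eps^{-1/2}.
\end{equation}
If $\gamma(V)>0$, Lemma \ref{gamma} gives this even with the factor $1-c_0\eps$. The only other case is $n=1$, $|\vec v|=\sqrt2$. There $\eps=2\omega$, and \eqref{D} gives
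\[
D_\omega(\xi)^2=16\omega^2+16\frac{\omega^2}{\sinh^2\omega}\sin^2\frac\xi2\le4\eps^2+\frac{4\xi^2}{1+\omega^2/3},
\]
which again implies \eqref{gain}.

By the Euclidean version of \eqref{action} and scaling,
\[
3(2C_T)^{-2/3}=\inf_U\frac{\|\nabla U\|^2+\|U\|^2}{\|U(\cdot,0)\|_3^2}=\inf_\phi\frac{\frac1{2\pi}\int2\sqrt{1+\xi^2}\,|\hat\phi|^2}{\|\phi\|_3^2}.
\]
This problem is subcritical, and concentration--compactness \cite{L} gives a minimizer $\phi\ge0$. Up to a factor it solves $\sqrt{1-d^2/dx^2}\,\phi=\phi^2$. Hence it lies in $H^1(\R)$ and, by iteration, in every $H^s(\R)$.

Let $\hat\phi_\eps:=\hat\phi\,1_{\{|\xi|\le\eps^{-1/2}\}}$ and $f_l:=\phi_\eps(\eps l)$. For $|\xi|\le\pi$ we have $\hat f(\xi)=\eps^{-1}\hat\phi_\eps(\xi/\eps)$. Poisson summation gives $\eps\sum f_l^3=\int\phi_\eps^3=\|\phi\|_3^3+O(\eps^3)$. Let $u$ realize the minimum \eqref{D} for this $f$. By convexity, $N(u)\ge n\sum f_l^3$. Then \eqref{action} and \eqref{gain} give, for some $c_0'>0$,
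\[
3(2K)^{-2/3}\le\Big(\frac\eps{n\omega}\Big)^{2/3}3(2C_T)^{-2/3}\big(1-c_0'\eps^2+O(\eps^3)\big).
\]
Since $n\omega C_T/\eps=\bar K$, we obtain $K>\bar K$, and Theorem \ref{T3} applies.
\end{proof}

\section{The grid $\Q$ with lines of defects: proof of Theorem \ref{T4}(ii)}\label{S7}

It is enough to show that $K$ is not attained for $V=\Z\times\{0\}$. Indeed, Theorem \ref{T3} then gives $K=\bar K$, which is \eqref{sharp}. Summing \eqref{sharp} over $n$ lines gives $Q(u)<nC_T/\sqrt2$ for every $u$, and $nC_T/\sqrt2$ is the value of $\bar K\le K$ for that set.

Suppose then that $K$ is attained for $V=\Z\times\{0\}$. We will extend a maximizer to $\R^2$ by a quadratic spline and show that the extension violates the definition of $C_T$.

\smallskip
\emph{Step 1: normalization.} The quotient in \eqref{action} has a joint minimizer $(\omega,u)$ with $u\ge0$. Rearrange the vertex values on each horizontal line so that they decrease in the order $0,1,-1,2,-2,\dots$. This rearrangement does not decrease $\sum b_{r-s}x_ry_s$ when $b,x,y\ge0$ and $b$ is symmetric decreasing \cite[Theorem 371]{HLP}. Hence it does not increase \eqref{lattice}, and it preserves $N$. We may thus assume that $f_l:=u(l,0)$ is nondecreasing for $l\le0$ and nonincreasing for $l\ge0$.

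Write $c:=\cosh\omega$, $\delta:=c-1$, $g:=f^2$ and $N:=\sum f_l^3$. After multiplying $u$ by a constant, $\|u'\|^2=\frac23N$, $\omega^2\|u\|^2=\frac13N$, and
\begin{equation}\label{EL}
\frac\omega{\sinh\omega}\Big(4c\,u(v)-\sum_{w\sim v}u(w)\Big)=1_V(v)\,u(v)^2.
\end{equation}
So $u>0$ and $D\hat f=\hat g$. Here, by \eqref{D},
\[
D=D_\omega=\frac{4\omega}{\sinh\omega}\sqrt W,\qquad W:=(\delta+\sigma)(c+\sigma),\qquad\sigma:=\sin^2\frac\xi2.
\]
The formula $\av\varphi:=N^{-1}\fint_{-\pi}^\pi\varphi D|\hat f|^2$ therefore defines a probability measure, and
\[
\kappa_j:=\av{\cos j\xi}=\frac1{2N}\sum_l(f_lg_{l+j}+f_{l+j}g_l)\ge0.
\]

\smallskip
\emph{Step 2: three constraints.} Let $h$ be the infimum of $u(w)/u(v)$ over adjacent vertices. By \eqref{EL}, $h\ge1/(4c)$, and $u(w)/u(v)+3h\le4c$ whenever $w\sim v$. Hence $1/h+3h\le4c$. So any two adjacent values $a,b$ satisfy $a/b+b/a\le4c$, that is, $a^3+b^3\le(4c-1)ab(a+b)$. Summing along the line,
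\begin{equation}\label{harnack}
\kappa_1\ge\frac1{4c-1}.
\end{equation}

Next, let $a_l:=f_{l+1}-f_l$, $b_l:=g_{l+1}-g_l$, $\Delta f_l:=a_l-a_{l-1}$ and $\theta:=(\kappa_1-\kappa_2)/6$. From $2N(1-\kappa_j)=\sum(f_{l+j}-f_l)(g_{l+j}-g_l)$ we get
\[
12N\theta=\sum_la_lb_l+\sum_l(a_lb_{l-1}+a_{l-1}b_l)\ge\sum_{l\ne0}a_la_{l-1}(f_{l-1}+2f_l+f_{l+1}).
\]
Here we used $a_lb_l\ge0$ and $(a_0+a_{-1})(b_0+b_{-1})\ge0$. On the other hand,
\[
\sum_l(\Delta f_l)^3=3\sum_la_la_{l-1}(a_{l-1}-a_l),
\]
and the term with $l=0$ is nonpositive. For $l\ne0$, monotonicity gives $a_la_{l-1}\ge0$ and $3(a_{l-1}-a_l)\le3f_l\le f_{l-1}+2f_l+f_{l+1}$. Therefore
\begin{equation}\label{unimodal}
\theta\ge0,\qquad\sum_l(\Delta f_l)^3\le12N\theta.
\end{equation}

Finally, $\omega$ minimizes $\omega^{-2/3}\fint D_\omega|\hat f|^2$ for fixed $f$, so $\av{\omega\,\partial_\omega\log D}=2/3$. Explicitly,
\begin{equation}\label{poho}
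p+\delta r=\frac{2c}{c+1}-\frac\tau3,
\end{equation}
where
\[
p:=\av{\frac\delta{\delta+\sigma}},\qquad r:=\av{\frac1{c+\sigma}},\qquad\tau:=\frac{\tanh(\omega/2)}{\omega/2}\ge\sqrt{\frac2{c+1}}.
\]

\smallskip
\emph{Step 3: $c<5/3$.} Put $a:=2c-1$. Then
\[
p=\av{\frac{a-1}{a-\cos\xi}},\qquad\delta r=\av{\frac{a-1}{a+2-\cos\xi}}.
\]
Expand both in powers of $\cos\xi$. All the moments $\av{\cos^j\xi}$ are nonnegative, the first is at least $1/(2a+1)$ by \eqref{harnack}, and the second is at least $1/2$. Thus
\[
p+\delta r\ge2-\frac1a-\frac3{a+2}+\frac{a-1}{a^3}\Big(\frac a{2a+1}+\frac12\Big).
\]
The right-hand side of \eqref{poho} is at most $2-\frac4{a+3}-\frac2{3\sqrt{a+3}}$. Hence
\[
\frac{2a}{3\sqrt{a+3}}+\frac{a-1}{a^2}\Big(\frac a{2a+1}+\frac12\Big)\le\frac{6(a+1)}{(a+2)(a+3)}.
\]
The first term increases with $a$, and the right-hand side decreases. For $a\ge3$ the inequality fails, since $2/\sqrt6>4/5$. For $7/3\le a\le3$ it fails because the left-hand side exceeds $0.67+0.2$, while the right-hand side is at most $45/52<0.87$. So $a<7/3$, that is,
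\begin{equation}\label{range}
0<\delta<\frac23,\qquad\kappa_1>\frac3{17}.
\end{equation}

\smallskip
\emph{Step 4: extension to the plane.} Let $\beta$ be the threefold convolution of $1_{[-1/2,1/2]}$. Its three pieces are $s^2/2$, $\frac12+s(1-s)$ and $(1-s)^2/2$, for $s\in[0,1]$. The autocorrelations of $\beta$ and $\beta'$ at the integers give the classical identities
\begin{align*}
\sum_{j\in\Z}|\hat\beta(\xi+2\pi j)|^2&=P:=\frac{33+26\cos\xi+\cos2\xi}{60}=1-\sigma+\frac2{15}\sigma^2,\\
\sum_{j\in\Z}(\xi+2\pi j)^2|\hat\beta(\xi+2\pi j)|^2&=4\sigma\Big(1-\frac23\sigma\Big).
\end{align*}
Let $F:=\sum f_l\,\beta(\cdot-l)$, $T:=\sum f_{l-1}f_lf_{l+1}$ and $t:=1-\av P$. Direct integration and expansion give
\[
\int F^3=\frac{N(48+86\kappa_1+\kappa_2)+5T}{140},\qquad\sum(\Delta f_l)^3=6N(2\kappa_1+\kappa_2-1)-12T.
\]
Eliminating $T$ and using \eqref{unimodal},
\begin{equation}\label{J}
J:=\frac1N\int F^3=1-\frac32t-\frac1{336N}\sum(\Delta f_l)^3\ge1-\frac32t-\frac\theta{28}.
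\end{equation}

Define $U\in H^1(\R^2)$ by its Fourier transform in $x$, namely $\hat U(\xi,y):=\hat f(\xi)\hat\beta(\xi)e^{-D(\xi)|y|/2}$. Then $U(\cdot,0)=F$. By Plancherel's theorem,
\[
\|U_x\|^2=\frac N6X,\qquad\|U_y\|^2=\frac N2(1-t),\qquad\|U\|^2=\frac{\|u\|^2}2Y,
\]
where
\[
X:=\frac{3\sinh^2\omega}{\omega^2}\av{\frac{\sigma(1-\frac23\sigma)}W},\qquad Y:=\frac34(2+\delta)\,\delta\av{\frac PW}.
\]
Apply the definition of $C_T$ to $U(x,sy)$ and optimize in $s>0$. This gives
\[
\int F^3\le C_T\big(4\|U_x\|^2\big)^{1/4}\big(\tfrac43\|U_y\|^2\big)^{3/4}\|U\|.
\]
Since $3/(2\|u\|)=K\ge\bar K=C_T/\sqrt2$, we obtain
\begin{equation}\label{plane}
J^4\le XY^2(1-t)^3.
\end{equation}

Set $\bar t:=t+\theta/21>0$. From $t=(27-26\kappa_1-\kappa_2)/60$ and \eqref{range},
\[
\bar t\le\frac9{20}-\frac{134}{315}\kappa_1<\frac38.
\]
By \eqref{J}, $J\ge1-\frac32\bar t+\theta/28$, while $1-t=1-\bar t+\theta/21$. Now use $(1+e/28)^4\ge(1+e/21)^3$ with $e=\theta/(1-\frac32\bar t)$. Then \eqref{plane} yields
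\begin{equation}\label{goal}
XY^2\ge\Psi(\bar t),\qquad\Psi(s):=\frac{(1-\frac32s)^4}{(1-s)^3}.
\end{equation}

\smallskip
\emph{Step 5: two linear bounds.} We claim that
\begin{equation}\label{linear}
Y\le1,\qquad X+\frac32Y\le\frac52-\frac{19}6\bar t.
\end{equation}
Since $r\ge1/(c+1)$, \eqref{poho} gives $p\le1-\tau/3$. Also $P\le1$ and $\tau\ge2/(c+1)$. Therefore $Y\le\frac{3(c+1)}{4c}p\le\frac{3c+1}{4c}\le1$.

For the second bound we first relate $r$ to $\bar t$. We have $\theta=\av\sigma-\frac43\av{\sigma^2}$ and $\bar t=\frac9{10}\av\sigma+\frac{31}{210}\theta$. Since $(c+\sigma)(c+\frac32-\sigma)\le(c+\frac34)^2$ and $c<5/3$,
\[
\Big(c+\frac34\Big)(1-cr)=\Big(c+\frac34\Big)\av{\frac\sigma{c+\sigma}}\ge\av\sigma+\frac{3\theta}{4c+3}\ge\frac{10}9\bar t.
\]
Equivalently,
\begin{equation}\label{r}
r\le\frac1{1+\delta}\Big(1-\frac{40\,\bar t}{9(7+4\delta)}\Big).
\end{equation}
Comparison of power series gives $2\delta/\omega^2\le1+\delta/6$. Hence, for $\delta<2/3$,
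\[
\frac{\sinh^2\omega}{\omega^2}\le1+\frac23\delta+\frac{\delta^2}{12},\qquad\tau^2\le\frac{6+\delta}{6+3\delta}\le1-\frac\delta4.
\]
So $\tau\le1-\delta/8$, and \eqref{poho} implies
\begin{equation}\label{p}
p\ge\frac23+\frac5{12}\delta-\delta r.
\end{equation}
By partial fractions,
\begin{align*}
X&\le\Big(1+\frac23\delta+\frac{\delta^2}{12}\Big)\big[-2-(3+2\delta)p+(1+\delta)(5+2\delta)r\big],\\
Y&=\frac{2+\delta}{20}\big[2\delta+(15+15\delta+2\delta^2)p-\delta(32+19\delta+2\delta^2)r\big].
\end{align*}
Adding,
\begin{align*}
X+\frac32Y\le{}&-2-\frac{31}{30}\delta-\frac{\delta^2}{60}-\Big(\frac34+\frac58\delta+\frac{19}{120}\delta^2+\frac{\delta^3}{60}\Big)p\\
&+\Big(5+\frac{83}{15}\delta+\frac{11}6\delta^2+\frac{23}{120}\delta^3+\frac{\delta^4}{60}\Big)r.
\end{align*}
Insert \eqref{p}, and round the coefficients of $r$ up and the subtracted ones down. We get $X+\frac32Y\le R_1r-R_0$, with
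\begin{align*}
R_0&:=2.5+1.762\,\delta+0.382\,\delta^2+0.077\,\delta^3,\\
R_1&:=5+6.284\,\delta+2.459\,\delta^2+0.35\,\delta^3+0.034\,\delta^4.
\end{align*}
After inserting \eqref{r}, both sides of the desired bound are affine in $\bar t$. It is therefore enough to check $\bar t=0$ and $\bar t=3/8$. The two conditions hold for $0<\delta<2/3$, since
\begin{align*}
(1+\delta)\big(R_0+\tfrac52\big)-R_1&\ge0.478\,\delta-0.315\,\delta^2\ge0,\\
(21+33\delta+12\delta^2)\big(R_0+\tfrac{21}{16}\big)-(16+12\delta)R_1&\ge2.27\,\delta-2.84\,\delta^2\ge0.
\end{align*}
In both lines the omitted coefficients are positive. This proves \eqref{linear}.

\smallskip
\emph{Step 6: conclusion.} Let $\ell(s):=\frac52-\frac{19}6s$. By \eqref{linear}, $XY^2\le(\ell(\bar t)-\frac32Y)Y^2$ with $0\le Y\le1$.

If $\bar t\le3/38$, then $\ell(\bar t)\ge9/4$, and the last expression is largest at $Y=1$. So
\[
XY^2\le1-\frac{19}6\bar t<1-3\bar t\le\Psi(\bar t),
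\]
where the last step is the inequality of the means for $1-3\bar t$ and three copies of $1-\bar t$.

If $3/38\le\bar t\le3/8$, maximizing over all $Y\ge0$ gives $XY^2\le\frac{16}{243}\ell(\bar t)^3$. The function $\Psi^{1/3}$ is concave on $[0,3/8]$. Indeed, its second derivative has the sign of $z^2-4z+2$, where $z=(1-s)/(1-\frac32s)\in[1,10/7]$. So it suffices to compare $\frac{16}{243}\ell^3$ with $\Psi$ at the two endpoints. At $3/38$ the former equals $3/4<1-9/38\le\Psi(3/38)$. At $3/8$ it equals
\[
\frac{343}{2304}<\frac{2401}{16000}=\Psi(3/8).
\]

In both cases $XY^2<\Psi(\bar t)$, which contradicts \eqref{goal}. Hence $K$ is not attained. \qed

\end{document}
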